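\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\edr}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\Pn}{\mathbb{P}_n}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of posterior consistency for multivariate Dirichlet location-scale mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dirichlet process location-scale mixtures of normals are a standard Bayesian model for multivariate densities. Canale and De Blasi proved their posterior consistency under four tail conditions on the base measure, one of which concerns the condition number of the covariance matrix. We give a short proof of this theorem that uses none of the four conditions. The logarithm of a Gaussian density is a quadratic polynomial, and after a rounding step this reduces the construction of tests to counting the cells of a hyperplane arrangement. No metric entropy estimate is required. It follows that, for these priors, the Kullback--Leibler property alone implies almost sure consistency in $L_1$. We also verify that property directly, for every true density with finite second moment and finite entropy.
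\end{abstract}

\noindent\textbf{Keywords:} Bayesian nonparametrics; density estimation; Dirichlet mixture; posterior consistency; Vapnik--Chervonenkis inequality

\section{Introduction}
\label{sec:intro}

A common Bayesian approach to estimating a density on $\R^d$ is to mix a parametric kernel over a Dirichlet process (DP) \citep{ferguson,lo}. The usual kernel is the normal density
\[
\phi_\Sigma(x-\mu)=(2\pi)^{-d/2}\det(\Sigma)^{-1/2}
\exp\left\{-\tfrac12(x-\mu)^T\Sigma^{-1}(x-\mu)\right\}.
\]
In a location-scale mixture, such as that of \citet{muller}, every component has its own mean $\mu$ and its own covariance matrix $\Sigma$.

For $d=1$, posterior consistency was obtained by \citet{ggr} and \citet{lijoi} for location mixtures and by \citet{tokdar} for location-scale mixtures. For general $d$, \citet{wu10} and \citet{shen} treat components that share one covariance matrix. The multivariate location-scale case is Theorem~2 of \citet{canale}. Their proof divides a sieve into shells according to the sizes of the means and the condition numbers of the covariance matrices. Each shell is covered by means of nets for the weights, locations, eigenvalues and eigenvectors. The covering numbers are then balanced against prior masses through a summability criterion adapted from \citet{gv07}. Later work, such as \citet{arbel}, builds on this theorem, and we know of no shorter proof of it.

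In this paper we prove the theorem without covering the parameter space. A posterior consistency argument needs a test of the true density $f_0$ against the distant mixtures $f$. Such a test can be based on the empirical frequencies of sets close to $\{f<f_0\}$. We round each component of $f$ down to a multiple of $f_0/n$. The resulting sets are described, on a sample of size $n$, by linear inequalities in the coefficients of quadratic polynomials. They are therefore easy to count, and the count does not depend on where the components lie or how degenerate they are. This is why the tail conditions disappear.

The ingredients have precedents. We truncate the stick-breaking series after order $n/\log n$ terms, as do \citet{shen} and \citet{canale}. Comparing densities through the sets on which one exceeds the other is the method of \citet{yatracos}, developed with Vapnik--Chervonenkis (VC) theory in \citet{dl}. VC tests appear in a posterior consistency proof for survival models in \citet{fernandez}. Rounding real functions in order to count them is standard in learning theory \citep[Chapter~12]{ab}. Finally, \citet{ashtiani} and \citet{lecestre} have shown that non-Bayesian estimators can learn finite Gaussian mixtures without bounds on the parameters. Our contribution is the particular test below and its consequence for DP mixtures.

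Section~\ref{sec:cons} states and proves the consistency theorem. Section~\ref{sec:examples} applies it to some familiar priors, and Section~\ref{sec:discussion} comments on the scope of the argument. The Appendix contains complete proofs of the auxiliary results.

\section{Posterior consistency}
\label{sec:cons}

Let $\mathcal S$ be the set of positive definite $d\times d$ matrices, let $P^*$ be a probability measure on $\R^d\times\mathcal S$, and let $\alpha>0$. The prior $\Pi$ on the space $\F$ of densities on $\R^d$ is the law of
\begin{equation}\label{eq:model}
f_P(x)=\int\phi_\Sigma(x-\mu)\,\ddr P(\mu,\Sigma),\qquad P\sim DP(\alpha P^*).
\end{equation}
By the representation of \citet{sethuraman},
\begin{equation}\label{eq:stick}
f_P(x)=\sum_{h\ge1}\pi_h\,\phi_{\Sigma_h}(x-\mu_h),\qquad
\pi_h=V_h\prod_{k<h}(1-V_k),
\end{equation}
where the $V_h\sim\mathrm{beta}(1,\alpha)$ and the pairs $(\mu_h,\Sigma_h)\sim P^*$ are all independent.

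The observations $X_1,X_2,\dots$ are i.i.d.\ with density $f_0$. We write $F_0$ and $F$ for the distributions with densities $f_0$ and $f$, and $\Pn$ for the empirical measure of the first $n$ observations. The posterior is called consistent at $f_0$ if, for every $\epsilon>0$,
\[
\Pi(f:\ \|f-f_0\|_1>\epsilon\mid X_1,\dots,X_n)\to0
\]
in probability. The Hellinger distance gives the same notion, since its square is at most the $L_1$ distance and it is at least half the $L_1$ distance. The prior has the Kullback--Leibler (KL) property at $f_0$ if
\begin{equation}\label{eq:KL}
\Pi\Big(f:\ \int f_0\log(f_0/f)<\eta\Big)>0\qquad\text{for every }\eta>0.
\end{equation}

Sufficient conditions for \eqref{eq:KL} were given by \citet{wu08} and adapted to \eqref{eq:model} by \citet{canale}. The next lemma assumes less. Its proof, in the Appendix, reserves one Gaussian component to control the tails. This is a familiar device; \citet{nguyen} uses it to approximate continuous positive densities in KL divergence under the same two integrability conditions.

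\begin{lemma}\label{lem:KL}
Suppose that the support of $P^*$ contains $(\mu,\sigma^2I)$ for all $\mu\in\R^d$ and $\sigma>0$, and that
\begin{equation}\label{eq:f0}
\int f_0\log^+ f_0<\infty,\qquad \int\|x\|^2f_0(x)\,\ddr x<\infty .
\end{equation}
Then \eqref{eq:KL} holds.
\end{lemma}

To pass from \eqref{eq:KL} to consistency we use the classical theorem of \citet{schwartz}, in a form where the error of the second kind is averaged over the prior; see also \citet{bsw}. Its short proof is recalled in the Appendix.

\begin{theorem}\label{th:schwartz}
Assume \eqref{eq:KL} and let $U\subset\F$ be measurable. Suppose that there are Borel sets $T_n\subset(\R^d)^n$ and $b>0$ such that, for all large $n$,
\begin{equation}\label{eq:test}
F_0^n(T_n)+\int_U F^n(T_n^c)\,\ddr\Pi(f)\le\edr^{-bn}.
\end{equation}
Then $\Pi(U\mid X_1,\dots,X_n)\to0$ almost surely.
\end{theorem}

The rejection regions $T_n$ will be analysed with two textbook facts. The first is the inequality of \citet{vc}, as stated in \citet[Theorem~12.5]{dgl}. If $\mathcal A$ is a countable class of Borel sets that cuts at most $s_n$ different subsets out of any $n$ points, then
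\begin{equation}\label{eq:VC}
F_0^n\Big(\sup_{A\in\mathcal A}|\Pn(A)-F_0(A)|>\epsilon\Big)\le 8s_n\edr^{-n\epsilon^2/32}.
\end{equation}
The second is the usual bound on the number of cells of a hyperplane arrangement, also proved in the Appendix.

\begin{lemma}\label{lem:count}
Let $\ell_1,\dots,\ell_N$ be affine functions on $\R^D$. As $a$ ranges over $\R^D$, the set $\{j:\ell_j(a)\ge0\}$ takes at most $(N+1)^D$ values.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\Pi$ be given by \eqref{eq:model}, with $\alpha$ and $P^*$ arbitrary. If \eqref{eq:KL} holds, and in particular under the hypotheses of Lemma~\ref{lem:KL}, then for every $\epsilon>0$
\[
\Pi(f:\ \|f-f_0\|_1>\epsilon\mid X_1,\dots,X_n)\to0\qquad\text{almost surely.}
\]
\end{theorem}

This contains Theorem~2 of \citet{canale}. In that paper $P^*$ has full support by a standing assumption, and $f_0$ is bounded and has a finite moment of order greater than two. The hypotheses of Lemma~\ref{lem:KL} are thus satisfied. Their remaining assumptions are not needed. These are the independence of $\mu$ and $\Sigma$, the positivity and local regularity of $f_0$, and the tail bounds on $\|\mu\|$, on the two extreme eigenvalues of $\Sigma$ and on their ratio.

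\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\epsilon\in(0,1)$. It suffices to verify \eqref{eq:test} for $U=\{f:\|f-f_0\|_1>10\epsilon\}$. The polynomials of degree at most two on $\R^d$ form a space of dimension $D=(d+1)(d+2)/2$. Put
\[
H=\Big\lfloor\frac{n\epsilon^2}{100D\log n}\Big\rfloor,
\]
and take $n$ large enough that $1\le H\le n\epsilon$. For each $H$-tuple $q=(q_1,\dots,q_H)$ of such polynomials with rational coefficients, let
\[
A_q=\Big\{x:\ f_0(x)>0,\ \ \sum_{h\le H}\Big\lfloor\frac{n\,\edr^{q_h(x)}}{f_0(x)}\Big\rfloor<n\Big\}.
\]
These sets form a countable class, and we define
\[
T_n=\Big\{\sup_q|\Pn(A_q)-F_0(A_q)|>\epsilon\Big\}.
\]

\emph{Error under $f_0$.} Fix points $x_1,\dots,x_n$. Those at which $f_0$ vanishes lie in no $A_q$ and can be ignored. Whether $x_i\in A_q$ is unaffected if each summand in the definition of $A_q$ is capped at $n$. The capped $h$-th summand is the number of $k\in\{1,\dots,n\}$ for which
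\[
q_h(x_i)\ge\log\{kf_0(x_i)/n\}.
\]
As $i$ and $k$ vary, these are at most $n^2$ affine inequalities in the $D$ coefficients of $q_h$. By Lemma~\ref{lem:count} they have at most $(n^2+1)^D$ joint outcomes for each $h$. Hence $s_n\le(n^2+1)^{DH}\le n^{3DH}\le\edr^{3n\epsilon^2/100}$, and \eqref{eq:VC} gives
\begin{equation}\label{eq:first}
F_0^n(T_n)\le8\edr^{-n\epsilon^2/800}.
\end{equation}

\emph{Error under a distant mixture.} Let $f\in U$ be of the form \eqref{eq:stick} with $\sum_{h>H}\pi_h<\epsilon$. Each of its first $H$ terms is the exponential of a quadratic polynomial with negative definite leading part. By dominated convergence, a small perturbation of the coefficients changes such a term by little in $L_1$. So there is a rational tuple $q$ such that $g=\sum_{h\le H}\edr^{q_h}$ satisfies $\|f-g\|_1<\epsilon$. Rounding down loses less than one unit per summand, so
\[
\{g<f_0\}\subset A_q\subset\{g<(1+H/n)f_0\}.
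\]
Thus $\int_{A_q}(f_0-g)\ge\int(f_0-g)_+-H/n$. Replacing $g$ by $f$ costs at most $\epsilon$ on each side, and $\int(f_0-f)_+=\frac12\|f-f_0\|_1>5\epsilon$. Therefore
\[
F_0(A_q)-F(A_q)>5\epsilon-2\epsilon-H/n\ge2\epsilon .
\]
Outside $T_n$ we then have $\Pn(A_q)>F(A_q)+\epsilon$, and Hoeffding's inequality for the single set $A_q$ yields
\begin{equation}\label{eq:second}
F^n(T_n^c)\le\edr^{-2n\epsilon^2}.
\end{equation}

\emph{Prior mass of the other mixtures.} We have $\sum_{h>H}\pi_h=\prod_{h\le H}(1-V_h)$ and $E(1-V_h)^H=\alpha/(\alpha+H)$. Markov's inequality for the $H$-th moment gives
\begin{equation}\label{eq:third}
\Prob\Big(\sum_{h>H}\pi_h\ge\epsilon\Big)\le\Big(\frac{\alpha}{\epsilon H}\Big)^H
=\exp\Big\{-(1+o(1))\frac{n\epsilon^2}{100D}\Big\}.
\end{equation}
The left side of \eqref{eq:test} is at most the sum of the bounds \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third}. Theorem~\ref{th:schwartz} now applies.
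\end{proof}

\section{Illustration}
\label{sec:examples}

To apply Theorem~\ref{th:main} through Lemma~\ref{lem:KL}, one only has to look at the support of $P^*$. We do this for three covariance priors examined by \citet{canale}.

\begin{corollary}\label{cor:examples}
Let $f_0$ satisfy \eqref{eq:f0}. Under $P^*$, let $\mu$ have support $\R^d$ and be independent of $\Sigma$, and let $\Sigma$ have one of the following laws.
\begin{enumerate}
\item[(i)] An inverse-Wishart law with $\nu>d-1$ degrees of freedom.
\item[(ii)] The law of $\Gamma\Gamma^T+\Omega$, where the entries of $\Gamma$ are standard normal, $\Omega$ is diagonal with $\Omega_{jj}^{-1}\sim\mathrm{Ga}(a,b)$, and all these variables are independent.
\item[(iii)] The law of $O\Lambda O^T$, where $O$ is a random orthogonal matrix and $\Lambda$ is diagonal with independent $\Lambda_{jj}^{-1}\sim\mathrm{Ga}(a,b)$.
\end{enumerate}
Then the posterior is consistent at $f_0$, for all $a,b>0$.
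\end{corollary}

Their Corollaries 1--3 require $\nu>2d(d-1)+d-1$ in case (i) and $a>d(d-1)$ in cases (ii) and (iii). For $d=10$, for example, the requirement $\nu>189$ becomes $\nu>9$, which only says that the prior is proper. Lemma~\ref{lem:KL} also covers the conjugate normal-inverse-Wishart base measure, which has full support but makes $\mu$ and $\Sigma$ dependent.

\section{Discussion}
\label{sec:discussion}

For DP location-scale mixtures of normals, the KL property is by itself enough for consistency in $L_1$. The bounds \eqref{eq:first}--\eqref{eq:third} make no reference to the law of the atoms $(\mu_h,\Sigma_h)$. Theorem~\ref{th:main} therefore remains true, with $\alpha$ fixed, when $P^*$ is given a hyperprior. In the construction of the test, the Dirichlet process enters only through \eqref{eq:third}, so any weights whose remainder after $H$ terms obeys a bound exponentially small in $n$ would serve as well. We make no claim for more slowly decaying weights, such as those of the two-parameter Poisson--Dirichlet process, and we have not considered convergence rates.

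\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:KL}]
We first show that
\begin{equation}\label{eq:L1}
\Pi(f:\ \|f-f_0\|_1<\delta)>0\qquad\text{for every }\delta>0 .
\end{equation}
The convolution of $f_0$ with $\phi_{\sigma^2I}$ tends to $f_0$ in $L_1$ as $\sigma\to0$. Since translation is continuous in $L_1$, this convolution is in turn a limit of finite mixtures of translates of $\phi_{\sigma^2I}$. Shrinking the weights slightly, we find a function $\sum_{h\le k}p_h\phi_{\sigma^2I}(\cdot-m_h)$ at distance less than $\delta/2$ from $f_0$, with $p_h>0$ and $\sum_h p_h<1$.

Let $f^{(k)}$ be the sum of the first $k$ terms of \eqref{eq:stick}. By Scheff\'e's lemma it is an $L_1$-continuous function of $(V_h,\mu_h,\Sigma_h)_{h\le k}$. It equals the function just found when $V_h=p_h/(1-\sum_{l<h}p_l)\in(0,1)$, $\mu_h=m_h$ and $\Sigma_h=\sigma^2I$, and this point lies in the support of the law of these variables. Hence $\|f^{(k)}-f_0\|_1<\delta/2$ with positive probability. On this event $\|f_P-f^{(k)}\|_1=1-\int f^{(k)}<\delta/2$, which proves \eqref{eq:L1}.

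Next, \eqref{eq:stick} gives
\[
f_P=V_1\phi_{\Sigma_1}(\cdot-\mu_1)+(1-V_1)\tilde f,
\]
where $V_1$, $(\mu_1,\Sigma_1)$ and $\tilde f$ are independent and $\tilde f\sim\Pi$. Fix $t\in(0,1)$ and $\delta>0$. With positive probability, $t/2<V_1<t$, $\|\mu_1\|<1$, all eigenvalues of $\Sigma_1$ lie in $(1,2)$, and $\|\tilde f-f_0\|_1<\delta$. On this event the first term gives $f_P(x)\ge c\,\edr^{-\|x\|^2}$, where $c=t(4\pi)^{-d/2}/(2\edr)<1$. Hence
\[
\log\frac{f_0(x)}{f_P(x)}\le w(x):=\log^+f_0(x)+\|x\|^2+\log(1/c).
\]
The function $w$ does not depend on $\delta$, and it is $F_0$-integrable by \eqref{eq:f0}. The second term gives $f_P\ge(1-t)^2f_0$ outside the set $B=\{\tilde f<(1-t)f_0\}$. Therefore
\[
\int f_0\log\frac{f_0}{f_P}\le-2\log(1-t)+\int_Bw\,\ddr F_0,
\qquad
F_0(B)\le\frac1t\int_B(f_0-\tilde f)\le\frac{\delta}{t}.
\]
Given $\eta>0$, choose $t$ so that $-2\log(1-t)<\eta/2$. Then, by absolute continuity of the integral, choose $\delta$ so that $\int_Bw\,\ddr F_0<\eta/2$ whenever $F_0(B)\le\delta/t$. This proves \eqref{eq:KL}.
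\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schwartz}]
With $R_n(f)=\prod_{i\le n}f(X_i)/f_0(X_i)$, the posterior probability of $U$ is $\int_UR_n\,\ddr\Pi\big/\int R_n\,\ddr\Pi$. By Fubini's theorem and \eqref{eq:test}, the $F_0^n$-expectation of $\mathbf 1_{T_n^c}\int_UR_n\,\ddr\Pi$ is at most $\edr^{-bn}$. Markov's inequality and the Borel--Cantelli lemma show that almost surely, for all large $n$, the sample is outside $T_n$ and $\int_UR_n\,\ddr\Pi\le\edr^{-bn/2}$.

If $\int f_0\log(f_0/f)<b/2$, the strong law of large numbers gives $\edr^{bn/2}R_n(f)\to\infty$ almost surely. Such $f$ have positive prior probability by \eqref{eq:KL}. Fubini's theorem and Fatou's lemma then give $\edr^{bn/2}\int R_n\,\ddr\Pi\to\infty$ almost surely, so the ratio tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We use induction on $N$, the cases $N=0$ and $D=0$ being trivial. The signs of $\ell_1,\dots,\ell_{N-1}$, with zero counted as positive, divide $\R^D$ into at most $N^D$ nonempty convex cells. A cell is split by $\ell_N$ only if $\ell_N$ is nonconstant and the cell meets the hyperplane $\{\ell_N=0\}$. By the induction hypothesis applied within this hyperplane, at most $N^{D-1}$ cells do so. The new number of cells is at most $N^D+N^{D-1}\le(N+1)^D$.
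\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
It is enough to check that each $\sigma^2I$ is in the support of the law of $\Sigma$. In case (i) this law has a positive density on $\mathcal S$. In case (ii), with positive probability $\Gamma$ is close to $0$ and $\Omega$ is close to $\sigma^2I$. In case (iii), $O\Lambda O^T-\sigma^2I$ has the same spectral norm as $\Lambda-\sigma^2I$, which is arbitrarily small with positive probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anthony and Bartlett(1999)]{ab}
Anthony, M. and Bartlett, P.~L. (1999). \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press.

\bibitem[Arbel et~al.(2021)]{arbel}
Arbel, J., Corradin, R. and Nipoti, B. (2021). Dirichlet process mixtures under affine transformations of the data. \emph{Comput. Statist.} 36, 577--601.

\bibitem[Ashtiani et~al.(2020)]{ashtiani}
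Ashtiani, H., Ben-David, S., Harvey, N.~J.~A., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. \emph{J. ACM} 67(6), Article 32.

\bibitem[Barron et~al.(1999)]{bsw}
Barron, A., Schervish, M.~J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} 27, 536--561.

\bibitem[Canale and De~Blasi(2017)]{canale}
Canale, A. and De~Blasi, P. (2017). Posterior asymptotics of nonparametric location-scale mixtures for multivariate density estimation. \emph{Bernoulli} 23, 379--404. arXiv:1306.2671.

\bibitem[Devroye et~al.(1996)]{dgl}
Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.

\bibitem[Devroye and Lugosi(2001)]{dl}
Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in Density Estimation}. Springer.

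\bibitem[Ferguson(1973)]{ferguson}
Ferguson, T.~S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} 1, 209--230.

\bibitem[Fern\'andez and Teh(2016)]{fernandez}
Fern\'andez, T. and Teh, Y.~W. (2016). Posterior consistency for a non-parametric survival model under a Gaussian process prior. arXiv:1611.02335.

\bibitem[Ghosal et~al.(1999)]{ggr}
Ghosal, S., Ghosh, J.~K. and Ramamoorthi, R.~V. (1999). Posterior consistency of Dirichlet mixtures in density estimation. \emph{Ann. Statist.} 27, 143--158.

\bibitem[Ghosal and van~der Vaart(2007)]{gv07}
Ghosal, S. and van~der Vaart, A. (2007). Posterior convergence rates of Dirichlet mixtures at smooth densities. \emph{Ann. Statist.} 35, 697--723.

\bibitem[Lecestre(2023)]{lecestre}
Lecestre, A. (2023). Robust estimation in finite mixture models. \emph{ESAIM Probab. Stat.} 27, 402--460.

\bibitem[Lijoi et~al.(2005)]{lijoi}
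Lijoi, A., Pr\"unster, I. and Walker, S.~G. (2005). On consistency of nonparametric normal mixtures for Bayesian density estimation. \emph{J. Amer. Statist. Assoc.} 100, 1292--1296.

\bibitem[Lo(1984)]{lo}
Lo, A.~Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. \emph{Ann. Statist.} 12, 351--357.

\bibitem[M\"uller et~al.(1996)]{muller}
M\"uller, P., Erkanli, A. and West, M. (1996). Bayesian curve fitting using multivariate normal mixtures. \emph{Biometrika} 83, 67--79.

\bibitem[Nguyen(2026)]{nguyen}
Nguyen, H.~D. (2026). Characterisations of Kullback--Leibler approximation by finite Gaussian mixtures. arXiv:2604.10899.

\bibitem[Schwartz(1965)]{schwartz}
Schwartz, L. (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete} 4, 10--26.

\bibitem[Sethuraman(1994)]{sethuraman}
Sethuraman, J. (1994). A constructive definition of Dirichlet priors. \emph{Statist. Sinica} 4, 639--650.

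\bibitem[Shen et~al.(2013)]{shen}
Shen, W., Tokdar, S.~T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. \emph{Biometrika} 100, 623--640.

\bibitem[Tokdar(2006)]{tokdar}
Tokdar, S.~T. (2006). Posterior consistency of Dirichlet location-scale mixture of normals in density estimation and regression. \emph{Sankhy\=a} 68, 90--110.

\bibitem[Vapnik and Chervonenkis(1971)]{vc}
Vapnik, V.~N. and Chervonenkis, A.~Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 264--280.

\bibitem[Wu and Ghosal(2008)]{wu08}
Wu, Y. and Ghosal, S. (2008). Kullback Leibler property of kernel mixture priors in Bayesian density estimation. \emph{Electron. J. Stat.} 2, 298--331.

\bibitem[Wu and Ghosal(2010)]{wu10}
Wu, Y. and Ghosal, S. (2010). The $L_1$-consistency of Dirichlet mixtures in multivariate Bayesian density estimation. \emph{J. Multivariate Anal.} 101, 2411--2419.

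\bibitem[Yatracos(1985)]{yatracos}
Yatracos, Y.~G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 768--774.

\end{thebibliography}

\end{document}
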